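# SOLUTIONS OF BOUNDED VARIATION TO THE SINE-GORDON EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract**: The exact solutions to the sine-Gordon equation $u_{xt}=\sin u$ that are built from a real triplet of constant matrices are characterized among all classical solutions on the plane. Up to the elementary symmetries of the equation, they are precisely the solutions whose total variation in $x$ remains bounded in $t$. For a triplet of size $p$ that variation is at most $2\pi p$, and the bound is attained. For every other solution the variation grows at least like $|t|^{1/2}$ in at least one time direction, and the exponent $1/2$ is optimal. No boundary, energy, or spectral condition is imposed. As a consequence, every bounded solution that is monotone in $x$ is shown to be a multi-kink.

## 1. INTRODUCTION

In this paper we determine which real solutions to the sine-Gordon equation
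$$u_{xt}=\sin u\tag{1.1}$$
can be written in terms of a triplet of constant matrices. Aktosun, Demontis, and van der Mee [2] associated with each admissible triplet $(A,B,C)$ an explicit solution $u_{ABC}$, analytic on the plane and exponentially close to multiples of $2\pi$ as $x\to\pm\infty$. This family contains the kinks, antikinks, and breathers, their superpositions, and their multiple-pole limits. Since (1.1) is invariant under $u(x,t)\mapsto\pm\pi+u(x,-t)$, each triplet yields the solutions
$$u(x,t)=n\pi+u_{ABC}\big(x,(-1)^nt\big),\qquad n\in\mathbf Z,\tag{1.2}$$
which we call *triplet solutions*.

We show that these solutions are singled out by the total variation
$$V(t):=\int_{-\infty}^\infty dx\,|u_x(x,t)|\in[0,+\infty].\tag{1.3}$$
On a pseudospherical surface described by $u$, this is the total absolute curvature of an asymptotic line [13]. Our main result, Theorem 7.1, states that the following are equivalent for any classical solution on the plane:

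(a) $u$ is a triplet solution.

(b) $V$ is bounded.

(c) $V(t)=o(|t|^{1/2})$ along one sequence $t\to+\infty$ and along one sequence $t\to-\infty$.

Thus, the construction of [2] becomes a complete classification, with a gap between bounded variation and growth of order $|t|^{1/2}$.

Determinant and operator formulas for exact solutions go back to [12,16], among others. The description of reflectionless potentials by triplets is part of the inverse scattering theory in [17]. There the scattering data are given, whereas our hypothesis concerns only the size of $u_x$.

Characterizations of solitons by the absence of dispersion start with the Liouville theorem of Martel and Merle [10]. The closest result known to us is due to Friederich [8]. It identifies the nondispersive solutions of the Korteweg-de Vries equation and of its modified version, for rapidly decaying data that are assumed generic in the modified case. Muñoz and Ponce [11] used a uniform $L^1$ bound to prove local decay for such equations. For the sine-Gordon equation in laboratory coordinates, long-time asymptotics are known for solitonless Schwartz data [6] and for generic data in weighted Sobolev spaces [5]. Those asymptotics suggest the rate $|t|^{1/2}$, but their hypotheses are unavailable here. Our reflection coefficient may be nonsmooth, and the transmission coefficient may have real singularities and infinitely many poles. A classification for the elliptic equation, under a Morse index condition, is given in [9]. We are not aware of an earlier characterization by the total variation.

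Two difficulties have to be overcome. First, (c) says nothing between the selected times, so the usual evolution of the scattering data cannot be assumed. We recover it from the transfer matrix in the $t$-direction, which was used in [15] to evolve Weyl functions when $u_x$ is bounded. Second, the steepest descent method is not at our disposal. We replace it by an elementary Hardy space estimate, which forces a fixed amount of variation into intervals of length comparable to $|t|^{1/2}$. The linear prototype of this phenomenon is the growth of Fourier algebra norms under a nonlinear phase, as in the theorem of Beurling and Helson [4].

The paper is arranged as follows. Section 2 collects the facts we use about triplets and Jost solutions. In Section 3 we relate the scattering data at two times of finite variation. In Section 4 we prove the lower bound on $V$, and in Section 5 we treat the reflectionless case. In Section 6 we bound the variation of a triplet solution and find the monotone ones. Section 7 contains the classification, and Section 8 has examples showing its sharpness.

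## 2. PRELIMINARIES

By a *solution* we mean a real $C^1$ function on $\mathbf R\times J$, with $J$ an interval, whose mixed derivative $u_{xt}$ is continuous and satisfies (1.1). We put
$$\mathcal F:=\{t\in J:\ V(t)<+\infty\}.$$
The open upper half plane is denoted by $\mathbf C^+$, and an asterisk denotes complex conjugation.

A *triplet of size* $p$ consists of real matrices $A,B,C$ of sizes $p\times p$, $p\times1$, $1\times p$ such that $C(zI-A)^{-1}B$ has degree $p$ and all eigenvalues of $A$ have positive real parts. By Theorem 4.3 of [2], the larger admissible class considered there gives no further solutions. Every real rational function vanishing at infinity, with poles in the open right half plane, is realized by such a triplet, uniquely up to similarity [3]. Let
$$\beta:=2Ax+\tfrac12A^{-1}t,\qquad P:=\int_0^\infty ds\,e^{-As}BCe^{-As},$$
$$E:=e^\beta+Pe^{-\beta}P,\qquad M:=e^{-\beta/2}Pe^{-\beta/2}.$$
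By Theorems 5.4, 5.5, and 6.5 of [2], the matrices $P$ and $E$ are invertible, and
$$u_{ABC}(x,t):=-4\int_x^\infty dr\,CE(r,t)^{-1}B=-4\sum_{j=1}^p\tan^{-1}\kappa_j(x,t)\tag{2.1}$$
is a solution on the plane, where the $\kappa_j$ are the eigenvalues of $M$. For $p=0$ we set $u_{ABC}=0$.

The solution (2.1) comes from the Marchenko equation with the kernel
$$\Omega(y,t)=Ce^{-Ay-A^{-1}t/2}B.\tag{2.2}$$
Let $H=H(x,t)$ be the selfadjoint operator on $L^2(0,\infty)$ with kernel $\Omega(2x+s+r,t)$, and let $\omega(s):=\Omega(2x+s,t)$. The Marchenko equation reads $(I+H^2)k=\omega$, and $u_x=4k(0)$. Evaluating $k=\omega-H^2k$ at zero, we get
$$\tfrac14u_x=\Omega(2x,t)-\big\langle\omega,H(I+H^2)^{-1}\omega\big\rangle.\tag{2.3}$$

Now let $u$ be any solution and put $q:=u_x/2$. Define
$$\sigma:=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad S(\theta):=\begin{bmatrix}\cos(\theta/2)&-\sin(\theta/2)\\ \sin(\theta/2)&\cos(\theta/2)\end{bmatrix}.$$
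Equation (1.1) is the compatibility condition [1] for the two systems
$$\Psi_x=\begin{bmatrix}-i\lambda&-q\\ q&i\lambda\end{bmatrix}\Psi,\tag{2.4}$$
$$\Psi_t=\frac{i}{4\lambda}\,S(u)\,\sigma\,S(u)^{-1}\Psi.\tag{2.5}$$

For $t\in\mathcal F$ the potential $q$ is integrable, and we recall the standard consequences [7,17]. The Jost solutions to (2.4) are
$$\psi=e^{i\lambda x}\begin{bmatrix}f_+\\ g_+\end{bmatrix},\qquad \phi=e^{-i\lambda x}\begin{bmatrix}g_-\\ f_-\end{bmatrix},\tag{2.6}$$
where $(f_\pm,g_\pm)\to(0,1)$ as $x\to\pm\infty$. The functions $f_\pm$ and $g_\pm$ are analytic in $\lambda\in\mathbf C^+$ and continuous in $\overline{\mathbf C^+}$, and $(f_\pm,g_\pm)\to(0,1)$ as $\lambda\to\infty$ there. Because $q$ is real, they are conjugated under $\lambda\mapsto-\lambda^*$. They satisfy
$$f_\pm'=\mp2i\lambda f_\pm\mp qg_\pm,\qquad g_\pm'=\pm qf_\pm,\tag{2.7}$$
with the prime denoting the $x$-derivative.

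From (2.7) we obtain $(|f_\pm|^2+|g_\pm|^2)'=\pm4\,\mathrm{Im}\,\lambda\,|f_\pm|^2$. Hence
$$|f_\pm|^2+|g_\pm|^2\le1,\qquad\lambda\in\overline{\mathbf C^+},$$
with equality for real $\lambda$. Integrating the first equation in (2.7), we then get, for $\ell>0$ and $\lambda\in\overline{\mathbf C^+}$,
$$\big|f_\pm(\lambda,x)-e^{2i\lambda\ell}f_\pm(\lambda,x\pm\ell)\big|\le\Big|\int_x^{x\pm\ell}dy\,|q(y)|\Big|.\tag{2.8}$$
At $\lambda=0$ we have
$$\psi=S\big(u-u(+\infty,t)\big)\begin{bmatrix}0\\1\end{bmatrix},\qquad \phi=S\big(u-u(-\infty,t)\big)\begin{bmatrix}1\\0\end{bmatrix}.\tag{2.9}$$

Let
$$a:=\det[\phi\ \ \psi]=g_+g_--f_+f_-.\tag{2.10}$$
Then $|a|\le1$ in $\overline{\mathbf C^+}$, and iterating (2.7) gives
$$a(\lambda,t)=1+\int_0^\infty ds\,\hat a(s,t)\,e^{i\lambda s},\qquad 1+\|\hat a(\cdot,t)\|_1\le e^{V(t)/2}.\tag{2.11}$$
For real $\lambda$ the vector $\psi^\sharp$ with components $\psi_2^*$ and $-\psi_1^*$ also solves (2.4), and $\phi=a\psi^\sharp+b\psi$ with $b:=\det[\psi^\sharp\ \ \phi]$. In components,
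$$g_-=a\,g_+^*+b\,e^{2i\lambda x}f_+,\qquad f_-=-a\,f_+^*+b\,e^{2i\lambda x}g_+.\tag{2.12}$$
The function $b$ is continuous in $\lambda$, with $|a|^2+|b|^2=1$ and $b(-\lambda,t)=b(\lambda,t)^*$. The transmission and right reflection coefficients are $T=1/a$ and $R=b/a$.

## 3. SCATTERING DATA AT TWO TIMES OF FINITE VARIATION

In this section we derive the time evolution of $a$ and $b$ without any assumption on $u$ at the intermediate times.

Let $U(t,s)=U(\lambda,x;t,s)$ be the matrix solution to (2.5) with $U(s,s)=I$. By compatibility, it maps solutions to (2.4) at time $s$ into solutions at time $t$. It is entire in $1/\lambda$, has determinant one, and tends to $I$ as $\lambda\to\infty$. For real $\lambda$ it belongs to $SU(2)$ and hence commutes with $\sharp$. Since $S\sigma S^{-1}$ is selfadjoint with norm one, we have
$$\|U(t,s)\|\le\exp\big(\tfrac14|t-s|\,|\mathrm{Im}(1/\lambda)|\big),\tag{3.1}$$
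uniformly in $x$.

We also need the asymptotics, for fixed $x$ and real $\lambda\to0$,
$$U(t,s)=S(u(x,t))\,e^{i(t-s)\sigma/(4\lambda)}\,S(u(x,s))^{-1}+o(1).\tag{3.2}$$
To verify (3.2), put $W:=e^{-i(t-s)\sigma/(4\lambda)}S(u(x,t))^{-1}U(t,s)S(u(x,s))$. This unitary matrix satisfies $W_t=DW$, where $D$ is off-diagonal with entries $\pm\frac12u_t\,e^{\mp i(t-s)/(2\lambda)}$. The matrix $D$ is bounded independently of $\lambda$. By the Riemann-Lebesgue lemma, its primitive vanishing at $s$ tends to zero uniformly on bounded $t$-intervals. One integration by parts in $W=I+\int_s^tDW$ then gives $W\to I$.

**Theorem 3.1** *Suppose that $\mathcal F$ has at least two points. Then $u(\pm\infty,t)\in\pi\mathbf Z$ for $t\in\mathcal F$, and the signs $\epsilon_\pm:=\cos u(\pm\infty,t)$ do not depend on $t\in\mathcal F$. For $t_1,t_2\in\mathcal F$, $\tau:=t_2-t_1$, and nonzero $\lambda\in\overline{\mathbf C^+}$, we have*
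$$U(t_2,t_1)\psi(t_1)=e^{-i\epsilon_+\tau/(4\lambda)}\psi(t_2),\qquad U(t_2,t_1)\phi(t_1)=e^{i\epsilon_-\tau/(4\lambda)}\phi(t_2).\tag{3.3}$$
*Consequently,*
$$a(\lambda,t_2)=e^{i(\epsilon_+-\epsilon_-)\tau/(4\lambda)}a(\lambda,t_1),\qquad b(\lambda,t_2)=e^{-i(\epsilon_++\epsilon_-)\tau/(4\lambda)}b(\lambda,t_1).\tag{3.4}$$

PROOF: We may assume that $\tau\neq0$. For $\lambda\in\mathbf C^+$, (3.1) shows that $U(t_2,t_1)\psi(t_1)$ is a solution to (2.4) at time $t_2$ that vanishes as $x\to+\infty$. Its Wronskian with $\psi(t_2)$ is therefore zero, and so
$$U(t_2,t_1)\psi(t_1)=m(\lambda)\,\psi(t_2)\tag{3.5}$$
for a scalar $m$.

Let us evaluate (3.5) at $x=0$. The vectors $\psi(\lambda,0,t_j)$ never vanish and have a nonzero limit as $\lambda\to\infty$. Their lengths thus lie between two positive constants on $\overline{\mathbf C^+}$. It follows that $m$ is analytic and free of zeros in $\mathbf C^+$, extends continuously to $\mathbf R\setminus\{0\}$ with modulus one, and tends to $1$ at infinity. By (3.1), both $m$ and $1/m$ are $O(e^{|\tau|/(4|\lambda|)})$.

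By reflection, $m$ extends to an entire function of $1/\lambda$ that is of exponential type and has no zeros. Hence $m=e^{ic/\lambda}$ for some real $c$.

Now let $\lambda\to0$ in (3.5) through real values, and put $\theta_j:=u(+\infty,t_j)/2$. From (2.9) and (3.2) we get
$$e^{i\tau/(4\lambda)}\sin\theta_1-e^{ic/\lambda}\sin\theta_2\to0,\qquad e^{-i\tau/(4\lambda)}\cos\theta_1-e^{ic/\lambda}\cos\theta_2\to0.$$
The first limit requires that $c=\tau/4$ or that both sines vanish. The second requires that $c=-\tau/4$ or that both cosines vanish. Thus, either both sines vanish and $c=-\tau/4$, or both cosines vanish and $c=\tau/4$. This proves the assertions about $u(+\infty,t)$ and $\psi$.

The same argument, with the second formula in (2.9), applies to $\phi$. Finally, (3.4) follows from (3.3) by taking determinants. ∎

The case $\epsilon_+\ne\epsilon_-$, in which the two limits of $u$ differ by an odd multiple of $\pi$, is treated separately.

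**Proposition 3.2** *Suppose that $\mathcal F$ has at least two points and that $\epsilon_+\neq\epsilon_-$. Then $\mathcal F$ is bounded from above or from below. Moreover, $V(t)\ge\log|t|-O(1)$ as $|t|\to\infty$ in $J$.*

PROOF: Fix $t_0\in\mathcal F$, let $t\in\mathcal F$, and put $\tau:=t-t_0$. Choose $y>0$ with $a(iy,t_0)\ne0$. By (3.4),
$$1\ge|a(iy,t)|=e^{\epsilon_+\tau/(2y)}|a(iy,t_0)|,$$
so that $\epsilon_+t$ is bounded from above on $\mathcal F$.

Next, choose $\chi\in C_c^\infty(0,\infty)$ with $\int d\lambda\,\chi\,a(\lambda,t_0)\ne0$. By (2.11) and (3.4),
$$\Big|\int d\lambda\,\chi\,a(\lambda,t_0)\Big|\le e^{V(t)/2}\sup_s\Big|\int d\lambda\,\chi(\lambda)\,e^{i\lambda s-i\epsilon_+\tau/(2\lambda)}\Big|.$$
The supremum is $O(|\tau|^{-1/2})$ by van der Corput's lemma, which gives the stated bound. For $t\notin\mathcal F$ that bound is trivial. ∎

If $\epsilon_+=\epsilon_-=-1$, then $u(x,-t)-\pi$ is a solution with both signs equal to $1$. In Sections 4 and 5 we therefore assume that $\mathcal F$ has at least two points and that $\epsilon_+=\epsilon_-=1$. Then, for $t\in\mathcal F$,
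$$a(\lambda,t)=a(\lambda),\qquad b(\lambda,t)=b_0(\lambda)\,e^{-it/(2\lambda)},\tag{3.6}$$
where $b_0$ is continuous on $\mathbf R\setminus\{0\}$.

## 4. GROWTH OF THE VARIATION IN THE PRESENCE OF REFLECTION

In this section we show that $V$ grows at least like $|t|^{1/2}$ unless $b_0$ vanishes identically. We start with the test functions used in the proof.

**Proposition 4.1** *There is an absolute constant $c_0>0$ with the following property. For each $N\ge2c_0$ and each choice of sign, there is an integrable function $h$ with $\|h\|_1\le2$ such that*
$$\int_{-\infty}^\infty d\zeta\,h\,e^{iN\zeta}F=\int_{-\infty}^\infty d\zeta\,h\,\big(e^{iN\zeta}F\big)^*=0,\tag{4.1}$$
$$\Big|\int_{-\infty}^\infty d\zeta\,h\,e^{\mp i\zeta^2}F-F(i)\Big|\le\frac{c_0}{N},\tag{4.2}$$
*whenever $F$ is analytic in $\mathbf C^+$, continuous in $\overline{\mathbf C^+}$, and bounded by $1$.*

PROOF: Let
$$w(\zeta):=\frac{1}{\pi(1+\zeta^2)}\,\frac{2i}{\zeta+i}.$$
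Then $\|w\|_1=4/\pi$, and the Poisson formula gives $\int d\zeta\,wF=F(i)$. The functions $w_\pm:=e^{\pm i\zeta^2}w$ have integrable derivatives.

Fix a Schwartz function $\rho$ with integral one whose Fourier transform is supported in $[-1,1]$. Let $h$ be the convolution of $w_\pm$ with $N\rho(N\zeta)$. Then
$$\|h-w_\pm\|_1\le\frac{c_0}{N},\qquad c_0:=\|\zeta\rho\|_1\,\max_\pm\|w_\pm'\|_1.$$
This yields (4.2) and $\|h\|_1\le4/\pi+1/2<2$.

The Fourier transform of $h$ is supported in $[-N,N]$. Hence $he^{iN\zeta}$ and $h^*e^{iN\zeta}$ belong to the Hardy space $H^1(\mathbf C^+)$. So do their products with $F$, which therefore have integral zero. This is (4.1). ∎

For $\mu>0$ with $a(\mu)\ne0$ and for nonzero $t\in\mathcal F$, we define
$$x_\mu:=-\frac{t}{4\mu^2},\qquad \delta:=\Big(\frac{2\mu^3}{|t|}\Big)^{1/2},\qquad N:=\frac{2(c_0+1)}{|a(\mu)|},\qquad \ell:=\frac{N}{2\delta},\tag{4.3}$$
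$$v(\mu,t):=\int_{x_\mu-\ell}^{x_\mu+\ell}dy\,|q(y,t)|.$$
At $x=x_\mu$ the phase of $b\,e^{2i\lambda x}$ coming from (3.6) is stationary at $\lambda=\mu$.

**Proposition 4.2** *For each such $\mu$, as $|t|\to\infty$ in $\mathcal F$ we have*
$$v(\mu,t)\ge\tfrac16\,|a(\mu)\,b_0(\mu)|-o(1).$$

PROOF: Put $x=x_\mu$ and $\lambda=\mu+\delta\zeta$. A direct computation gives
$$2\lambda x_\mu-\frac{t}{2\lambda}=-\frac t\mu-(\mathrm{sgn}\,t)\,\frac{\mu}{\lambda}\,\zeta^2.$$
Hence, for real $\zeta$, the second equation in (2.12) becomes
$$e^{-it/\mu}\,b_0(\lambda)\,e^{-i(\mathrm{sgn}\,t)\zeta^2\mu/\lambda}\,g_+=f_-+a(\lambda)\,f_+^*.\tag{4.4}$$
We multiply (4.4) by the function $h$ of Proposition 4.1, taken with the sign of $t$, and integrate over $\zeta$. Apart from that sign, $h$ does not depend on $t$. All the other factors are bounded by $1$, and $\delta\to0$. By dominated convergence we may therefore replace $b_0(\lambda)$, $a(\lambda)$, and $\mu/\lambda$ by $b_0(\mu)$, $a(\mu)$, and $1$, with an error $o(1)$.

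On the right hand side we use (2.8). Since $e^{2i\lambda\ell}=e^{2i\mu\ell}e^{iN\zeta}$, the terms containing $f_\pm(\lambda,x_\mu\pm\ell)$ contribute nothing, by (4.1). The remainders contribute at most $\|h\|_1v\le2v$ together. On the left hand side we use (4.2). We obtain
$$|b_0(\mu)|\Big(|g_+(\mu+i\delta,x_\mu)|-\frac{c_0}{N}\Big)\le2v+o(1).\tag{4.5}$$

It remains to bound $g_+$ from below. At $\lambda=\mu+i\delta$, (2.8) gives $|f_+|\le e^{-N}+v\le1/N+v$. Since $|f_-|\le1$ and $|g_-|\le1$, it follows from (2.10) that
$$|g_+|\ge|a(\mu+i\delta)|-|f_+|\ge|a(\mu)|-\frac1N-v-o(1).$$
Using this in (4.5), we get
$$|b_0(\mu)|\Big(|a(\mu)|-\frac{c_0+1}{N}\Big)\le3v+o(1).$$
The quantity in parentheses equals $|a(\mu)|/2$ by (4.3). ∎

**Theorem 4.3** *Suppose that $J$ is unbounded. There is an absolute constant $c>0$ such that*
$$\liminf_{|t|\to\infty,\ t\in J}\frac{V(t)}{|t|^{1/2}}\ \ge\ c\int_0^\infty d\mu\,\frac{|a(\mu)|^2\,|b_0(\mu)|}{\mu^{3/2}}.\tag{4.6}$$
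*The right hand side is positive unless $b_0\equiv0$.*

PROOF: It is enough to consider sequences of times in $\mathcal F$. Let $\Lambda$ be a compact subset of $\{\mu>0:a(\mu)\neq0\}$. For $y\in\mathbf R$ put
$$\Lambda_y:=\{\mu\in\Lambda:\ |x_\mu-y|\le\ell\}.$$
The quotient $\ell/|t|^{1/2}$ is a positive continuous function of $\mu\in\Lambda$ that does not depend on $t$, and $|\partial_\mu x_\mu|=|t|/(2\mu^3)$. Hence $\Lambda_y$ has diameter $O(|t|^{-1/2})$, and the ratio of the largest to the smallest value of $\ell$ on $\Lambda_y$ is $1+o(1)$. Both estimates are uniform in $y$. Since $\mu\mapsto x_\mu$ is monotone, we conclude that
$$\int_{\Lambda_y}d\mu\,\frac{|\partial_\mu x_\mu|}{2\ell}\le1+o(1).$$
Multiplying by $|q(y,t)|$ and integrating over $y$, we get
$$\int_\Lambda d\mu\,v(\mu,t)\,\frac{|\partial_\mu x_\mu|}{2\ell}\le\big(1+o(1)\big)\frac{V(t)}2.$$
By (4.3),
$$\frac{|\partial_\mu x_\mu|}{2\ell}=\frac{|t|^{1/2}\,|a(\mu)|}{2\sqrt2\,(c_0+1)\,\mu^{3/2}}.$$
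Proposition 4.2 and Fatou's lemma now give (4.6) with the integral restricted to $\Lambda$ and with $c=[6\sqrt2\,(c_0+1)]^{-1}$. Exhausting the set where $a\ne0$ by such sets $\Lambda$, we obtain (4.6).

Finally, $|b_0|$ is even, is continuous on $(0,\infty)$, and vanishes at infinity. If $b_0\not\equiv0$, then $0<|b_0|<1$ on some subinterval of $(0,\infty)$, and $ab_0\neq0$ there. ∎

## 5. THE REFLECTIONLESS CASE

At a single time in $\mathcal F$, the reconstruction of a reflectionless potential is classical [17]. Here we carry it out also at the intermediate times, where $u_x$ is not known to decay.

**Theorem 5.1** *If $b_0\equiv0$, then there are a triplet $(A,B,C)$ and an integer $n$ such that $u(x,t)=2n\pi+u_{ABC}(x,t)$ for all $x$ and all $t$ in the convex hull of $\mathcal F$.*

PROOF: The function $a$ is analytic in $\mathbf C^+$, continuous up to the boundary including infinity, and of modulus one on $\mathbf R$. It is therefore a finite Blaschke product. Let $\lambda_j$ be its zeros, $n_j$ their multiplicities, and $p:=\sum n_j$.

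Fix $t_0\in\mathcal F$, and for every $t\in J$ define
$$\psi(t):=e^{i(t-t_0)/(4\lambda)}U(t,t_0)\psi(t_0),\qquad \phi(t):=e^{-i(t-t_0)/(4\lambda)}U(t,t_0)\phi(t_0).\tag{5.1}$$
These solve (2.4), and by (3.3) they are the Jost solutions when $t\in\mathcal F$. We define $f_\pm$ and $g_\pm$ by (2.6). They retain their symmetry under $\lambda\mapsto-\lambda^*$ and their limits as $\lambda\to\infty$. They also satisfy (2.12) with $b=0$ for real $\lambda\ne0$.

Suppose from now on that $t_1\le t\le t_2$ with $t_1,t_2\in\mathcal F$. Then
$$\psi(t)=e^{-i(t_2-t)/(4\lambda)}U(t,t_2)\psi(t_2),\qquad \phi(t)=e^{-i(t-t_1)/(4\lambda)}U(t,t_1)\phi(t_1).$$
In $\overline{\mathbf C^+}$ each scalar factor here exactly compensates for the growth allowed by (3.1). Thus, $f_\pm$ and $g_\pm$ are still bounded by $1$.

Next, we construct the triplet. At $x=0$ and $t=t_0$, the vectors $\phi$ and $\psi$ do not vanish at $\lambda_j$, while their determinant has a zero of order $n_j$. Hence there is a function $\gamma$, analytic and nonzero near each $\lambda_j$, such that
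$$\phi-\gamma(\lambda)\,e^{-it/(2\lambda)}\psi=O\big((\lambda-\lambda_j)^{n_j}\big)\tag{5.2}$$
at that point. It is unique up to terms of the same order. By (2.4) and (5.1), the relation (5.2) then holds for all $x$ and $t$.

Let $r$ be the sum of the principal parts of $\gamma/a$ at the points $\lambda_j$. This rational function has degree $p$. The uniqueness of $\gamma$ and the symmetry under $\lambda\mapsto-\lambda^*$ give $r(-\lambda^*)^*=r(\lambda)$. Thus, $r(iz)$ is a real rational function of $z$ with poles in the right half plane, and there is a triplet of size $p$ with
$$r(\lambda)=iC(\lambda I-iA)^{-1}B.$$
If a scalar function $\eta$ is analytic near the $\lambda_j$, then so is $(\lambda I-iA)^{-1}[\eta(\lambda)I-\eta(iA)]$. Hence the sum of the principal parts of $r\eta$ is $iC(\lambda I-iA)^{-1}\eta(iA)B$.

Consider the pair $(g_-,f_-)/a$ in the upper half plane and the pair $(g_+(-\lambda),-f_+(-\lambda))$ in the lower half plane. By (2.12) they agree on $\mathbf R\setminus\{0\}$, and they are bounded near $\lambda=0$. Together they form a rational function with the value $(1,0)$ at infinity. By (5.2), its principal parts are those of $r\,e^{2i\lambda x-it/(2\lambda)}(f_+,g_+)$. At $\lambda=iA$ the exponential equals $e^{-\beta}$. With $F:=f_+(iA)B$ and $G:=g_+(iA)B$, after replacing $\lambda$ by $-\lambda$ we obtain
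$$f_+(\lambda)=iC(\lambda I+iA)^{-1}e^{-\beta}G,\qquad g_+(\lambda)=1-iC(\lambda I+iA)^{-1}e^{-\beta}F.\tag{5.3}$$

For any column vector $\xi$ we have
$$iC(\lambda I+iA)^{-1}\xi=\int_0^\infty ds\,e^{i\lambda s}\,Ce^{-As}\xi.$$
This scalar function, evaluated at $iA$ and applied to $B$, gives $P\xi$. Therefore (5.3) yields
$$F=Pe^{-\beta}G,\qquad G=B-Pe^{-\beta}F.$$
Eliminating $F$, we get $Ee^{-\beta}G=B$, and hence
$$f_+=iC(\lambda I+iA)^{-1}E^{-1}B.$$
We insert this in $f_+'=-2i\lambda f_+-qg_+$ and let $\lambda\to\infty$. The result is $q=2CE^{-1}B$. For $p=0$ the same argument gives $q=0$.

By (2.1), the difference $d:=u-u_{ABC}$ thus depends on $t$ alone, and (1.1) implies $\sin(u_{ABC}+d)=\sin u_{ABC}$. Letting $x\to+\infty$, we find that $\sin d=0$. Being continuous, $d$ is constant, and it equals $u(+\infty,t_0)\in2\pi\mathbf Z$. ∎

## 6. THE VARIATION OF A TRIPLET SOLUTION

For simple poles, the sum in (2.1) underlies the particle description of solitons in [14]. We now show that for every triplet its terms are real and monotone in $x$.

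**Theorem 6.1** *For a triplet of size $p$, the eigenvalues $\kappa_j$ of $M$ are real and nonzero. When they are listed in increasing order, each $|\kappa_j|$ is a nonincreasing function of $x$, tending to $+\infty$ as $x\to-\infty$ and to $0$ as $x\to+\infty$. Consequently, $u_{ABC}$ satisfies $V(t)\le2\pi p$ for all $t$.*

PROOF: Define $Y:\mathbf C^p\to L^2(0,\infty)$ and $Z:L^2(0,\infty)\to\mathbf C^p$ by
$$(Y\xi)(s):=Ce^{-As}e^{-\beta/2}\xi,\qquad Zk:=\int_0^\infty dr\,e^{-\beta/2}e^{-Ar}B\,k(r).$$
Then $H=YZ$ and $M=ZY$. Since $M$ is invertible, its eigenvalues are the nonzero eigenvalues of the selfadjoint operator $H$, with the same multiplicities. In particular they are real, and by continuity the number of each sign is constant.

For $\ell>0$, the operator $H(x+\ell,t)$ is unitarily equivalent to the compression of $H(x,t)$ to $L^2(\ell,\infty)$. By the min-max principle, as $x$ increases the ordered positive eigenvalues do not increase and the ordered negative ones do not decrease. The limits follow because $M\to0$ as $x\to+\infty$ and $M^{-1}=e^{\beta/2}P^{-1}e^{\beta/2}\to0$ as $x\to-\infty$. Each of the $p$ terms $4\tan^{-1}\kappa_j$ in (2.1) therefore has total variation $2\pi$. ∎

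We call $u_{ABC}$ a *multi-kink* if the triplet is similar to one of the form
$$A=\mathrm{diag}\{\alpha_1,\dots,\alpha_p\},\qquad B=\begin{bmatrix}1\\ \vdots\\1\end{bmatrix},\qquad C=\begin{bmatrix}\nu_1&\cdots&\nu_p\end{bmatrix},\tag{6.1}$$
with distinct $\alpha_j>0$ and with all $\nu_j>0$.

**Theorem 6.2** *The solution $u=u_{ABC}$ satisfies $u_x\ge0$ on the plane if and only if it is a multi-kink. In that case $V(t)=2\pi p$ for all $t$.*

PROOF: For (6.1) the operator $H$ is a sum of nonnegative operators of rank one, so that all $\kappa_j$ are positive. Theorem 6.1 then gives $u_x\ge0$ and $V=2\pi p$.

Conversely, assume that $u_x\ge0$ and $p\ge1$. Then $u\le0$ and $\int_x^\infty dy\,|u_y|=|u|$. The Schur test gives
$$\|H\|\le\|\omega\|_1=2\int_x^\infty dy\,|\Omega(2y,t)|.$$
By (2.3), at each point we have $|\Omega(2x,t)|\le u_x/4+\|H\|\,\|\omega\|_2^2$. The norm $\|H\|$ is nonincreasing in $x$. Also, the integral of $\|\omega\|_2^2$ from $x$ to $+\infty$ is half the squared Hilbert-Schmidt norm of $H(x,t)$, and hence is at most $p\|H\|^2/2$. Therefore
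$$\|H\|\le\tfrac12|u|+p\|H\|^3.\tag{6.2}$$

Since $\|H\|\le\|M\|$, we can choose $x_0$ so that $p\|H\|^2\le1/2$ in the quadrant $x\ge x_0$, $t\ge0$. There (6.2) gives $\|H\|\le|u|$, and so $p\|H\|^3\le|u|/2$. Let
$$\Phi:=\mathrm{Tr}\,H=\tfrac12CA^{-1}e^{-\beta}B.$$
Using (2.1) and $|\kappa-\tan^{-1}\kappa|\le|\kappa|^3/3$, in that quadrant we get
$$\Phi\ge\tfrac14|u|-\tfrac13p\|H\|^3\ge\tfrac1{12}|u|\ge0.$$

We have $\Phi_{xt}=\Phi$, and all derivatives of $\Phi$ decay exponentially as $t\to+\infty$. Hence
$$(-\partial_x)^{j+1}\Phi(x,t)=\int_t^\infty ds\,(-\partial_x)^j\Phi(x,s),\qquad j=0,1,2,\dots,$$
and by induction all these derivatives are nonnegative in the quadrant. Since $-\Phi_x=\Omega(2x,t)$, the function $Ce^{-Ay}B$ is completely monotone for $y>2x_0$. By Bernstein's theorem [18], it equals $\int d\nu(\alpha)\,e^{-\alpha y}$ there, for a nonnegative measure $\nu$ on $[0,\infty)$.

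Let $\chi$ be the characteristic polynomial of $A$. Applying $\chi(-\partial_y)^2$, we get $\int d\nu(\alpha)\,\chi(\alpha)^2e^{-\alpha y}=0$. Thus, $\nu$ is carried by the real eigenvalues of $A$, and $Ce^{-Ay}B=\sum\nu_je^{-\alpha_jy}$ with distinct $\alpha_j>0$ and with $\nu_j>0$. By the uniqueness of minimal realizations, the triplet is similar to (6.1). ∎

## 7. CHARACTERIZATION OF THE TRIPLET SOLUTIONS

We now combine the results of the previous sections.

**Theorem 7.1** *For a solution $u$ to (1.1) on the entire $xt$-plane, the following are equivalent:*

(a) *$u$ has the form (1.2) for some triplet and some integer $n$.*

(b) $\sup_tV(t)<+\infty$.

(c) $\displaystyle\liminf_{t\to+\infty}\frac{V(t)}{|t|^{1/2}}=\liminf_{t\to-\infty}\frac{V(t)}{|t|^{1/2}}=0$.

(d) *$\mathcal F$ is unbounded from above and from below, and at least one of the two lower limits in (c) is zero.*

*In that case $V(t)\le2\pi p$ for all $t$, where $p$ is the size of the triplet.*

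PROOF: Theorem 6.1 gives the last statement and shows that (a) implies (b). Clearly (b) implies (c), and (c) implies (d).

Assume (d). By Theorem 3.1 and Proposition 3.2 we have $\epsilon_+=\epsilon_-$. Replacing $u$ by $u(x,-t)-\pi$ if necessary, we may take both signs equal to $1$. Theorem 4.3 then gives $b_0\equiv0$. The convex hull of $\mathcal F$ is $\mathbf R$, and hence Theorem 5.1 gives (a). ∎

There is also a version for one time direction.

**Theorem 7.2** *Let $u$ be a solution for $t\ge0$ with $V(0)<+\infty$. Suppose that one of the following holds:*

(i) *$u(+\infty,0)-u(-\infty,0)\in2\pi\mathbf Z$ and $\displaystyle\liminf_{t\to+\infty}V(t)/t^{1/2}=0$.*

(ii) $\displaystyle\liminf_{t\to+\infty}V(t)/\log t<1$.

*Then $u$ has the form (1.2) for $t\ge0$.*

PROOF: In both cases the convex hull of $\mathcal F$ is $[0,+\infty)$. The equality $\epsilon_+=\epsilon_-$ follows from Theorem 3.1 in case (i) and from Proposition 3.2 in case (ii). The proof is then completed as for Theorem 7.1. ∎

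The next result is an analogue, for (1.1), of De Giorgi's problem on bounded monotone solutions to elliptic equations.

**Corollary 7.3** *A solution to (1.1) on the plane is bounded and satisfies $u_x\ge0$ if and only if it has the form (1.2) with $u_{ABC}$ a multi-kink. In particular, such a solution is real analytic.*

PROOF: If $u$ is bounded and monotone in $x$, then $V(t)\le\sup u-\inf u$, and Theorems 7.1 and 6.2 apply. The converse follows from (2.1) and Theorem 6.2. ∎

We do not claim that the constant $c$ in (4.6) is optimal. We also do not know the optimal rate in Proposition 3.2. That rate enters only in Theorem 7.2 (ii), for solutions whose limits at $x=\pm\infty$ differ by an odd multiple of $\pi$.

## 8. EXAMPLES

**Example 8.1** For $p=1$ the triplet (6.1) gives the kink
$$u(x,t)=-4\tan^{-1}\Big(\frac{\nu_1}{2\alpha_1}\,e^{-2\alpha_1x-t/(2\alpha_1)}\Big),$$
with $V=2\pi$. By Theorem 6.2, the triplets (6.1) attain the bound $2\pi p$ of Theorem 7.1 for every $p$.

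**Example 8.2** We show that the exponent $1/2$ is optimal. Take a nonzero $R_0\in C_c^\infty(\mathbf R\setminus\{0\})$ with $R_0(-\lambda)=R_0(\lambda)^*$. The classical inverse scattering transform [1,7] provides a solution on the plane with no bound states and with $R(\lambda,t)=R_0(\lambda)e^{-it/(2\lambda)}$. For this solution $u_x(\cdot,t)$ is a Schwartz function, $u(\pm\infty,t)\in2\pi\mathbf Z$, and
$$\int_{-\infty}^\infty dx\,u_x^2=\frac4\pi\int_{-\infty}^\infty d\lambda\,\log\big(1+|R_0|^2\big).\tag{8.1}$$
Moreover, (2.3) holds with
$$\Omega(y,t)=\frac1{2\pi}\int_{-\infty}^\infty d\lambda\,R_0(\lambda)\,e^{i\lambda y-it/(2\lambda)}.$$

There is a constant $c_1$, depending only on the support of $R_0$, such that the $\lambda$-derivative of the phase is at least $y/2$ on that support when $y\ge2c_1(1+|t|)$. Two integrations by parts give $\Omega=O(y^{-2})$ in that region. Since $\|H(I+H^2)^{-1}\|\le1/2$, it follows from (2.3) that $u_x=O(x^{-2})$ for $x\ge c_1(1+|t|)$, uniformly in $t$.

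The same estimate holds for $x\le-c_1(1+|t|)$. Indeed, $u(-x,-t)$ is a solution of the same kind, with $R_0$ replaced up to a sign by the left reflection coefficient $R_0^*T/T^*$, which is smooth and has the same support. Using the Schwarz inequality on the remaining interval, and Theorem 4.3 for the lower bound, we get
$$0<\liminf_{|t|\to\infty}\frac{V(t)}{|t|^{1/2}}\le\limsup_{|t|\to\infty}\frac{V(t)}{|t|^{1/2}}\le(2c_1)^{1/2}\,\|u_x\|_2.$$
By (8.1), the right hand side becomes arbitrarily small when $R_0$ is multiplied by a small positive constant. Thus, condition (c) of Theorem 7.1 cannot be relaxed to $\limsup_{|t|\to\infty}V(t)/|t|^{1/2}\le\varepsilon$ for any fixed $\varepsilon>0$.

**Example 8.3** Information in both time directions is needed in Theorem 7.1. Prescribe $u(x,0)=0$, together with $u(0,t)=0$ for $t\ge0$ and $u(0,t)=t^2$ for $t\le0$. Since the sine function is Lipschitz, Picard iteration gives a unique solution to this Goursat problem on the plane. It vanishes for $t\ge0$, so that $V(t)=0$ there, but it is not a triplet solution. In fact $V(t)=+\infty$ for every $t<0$, because otherwise Theorem 5.1 would force $u$ to vanish on a larger half plane.
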